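\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\VV}{\mathcal V}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\rmax}{\widetilde{\max}}
\DeclareMathOperator{\Crit}{Crit}

\title{Cells and handles from the Deodhar decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
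Deodhar's decomposition cuts an open Richardson variety into pieces of the
form $(\K^*)^a\times\K^b$. In the Grassmannian these pieces are indexed by
Go-diagrams, and Talaska and Williams parameterized them by networks. In
general the pieces do not form a stratification.

We show that they nevertheless index the critical manifolds of a Morse--Bott
function. Every open Richardson variety and every braid variety, in every Lie
type, carries an exhausting strictly plurisubharmonic Morse--Bott function
with one critical torus $(S^1)^a$, of index $2b$, in each piece. This gives a
Weinstein handle decomposition, and a Lagrangian skeleton with one piece
$(S^1)^a\times\R^{2b}$ for each Deodhar component. Over the reals we deduce
that Postnikov's cell decomposition of the totally non-negative Grassmannian
extends to a CW decomposition of the whole real Grassmannian. Its cells are
indexed by signed Go-diagrams, and the closure of each cell is a union of
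cells. The same holds for the complete flag variety of every type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Postnikov \cite{Postnikov} decomposed the totally non-negative Grassmannian
$(Gr_{k,n})_{\geq0}$ into positroid cells and parameterized each cell by a
planar network. Lusztig \cite{Lusztig} and Rietsch \cite{Rietsch} gave the
corresponding decomposition for any flag variety. These cells fit together
very well: they form a CW complex \cite{PSW,RW}, which is even regular
\cite{GKL}.

Talaska and Williams \cite{TW} asked how much of this picture survives on the
whole real Grassmannian. They extended the parameterizations, using Deodhar's
decomposition \cite{Deodhar} and the work of Marsh and Rietsch \cite{MR}.
Each \emph{Go-diagram} $D$, with $a$ pluses and $b$ black stones, has a
network which parameterizes a Deodhar component
$\RR_D\cong(\K^*)^a\times\K^b$. When $\K=\R$, a choice of sign for each plus
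picks out an open cell of dimension $a+b$. So $Gr_{k,n}(\R)$ is a disjoint
union of cells indexed by \emph{signed Go-diagrams}.

This leaves the other half of the picture, namely how the cells fit together.
Dudas \cite{Dudas} showed that Deodhar's decomposition of a flag variety is
not a stratification in general: the closure of a component can meet a
component of larger dimension. Marcott \cite{Marcott} studied closure
relations in the Grassmannian, where no simple description is known. It is
therefore natural to ask whether signed Go-diagrams index the cells of a true
CW decomposition which extends Postnikov's. Over $\C$ the open strata are
Stein manifolds, and one can ask whether Go-diagrams index the handles of a
Weinstein structure. We answer both questions affirmatively.

Here is a summary of our results. The precise statements are
Theorems~\ref{th:stein} and~\ref{th:cw}.

\begin{theorem*}\leavevmode
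\begin{itemize}
\item Every complex open Richardson variety or braid variety, and in
particular every positroid stratum, has an exhausting strictly
plurisubharmonic Morse--Bott function whose critical set consists of one torus
in each Deodhar component. The torus in $(\C^*)^a\times\C^b$ has dimension $a$
and index $2b$.
\item The real Grassmannian has a CW decomposition with one cell of dimension
$a+b$ for each signed Go-diagram with $a$ pluses and $b$ black stones. Each
positroid stratum is a union of cells, and so is the closure of each cell.
Postnikov's positroid cells are among the cells. The same is true for the
complete flag variety of any split real semisimple group.
\end{itemize}
\end{theorem*}

The smallest interesting case already shows the mechanism of the proof.

\begin{example}\label{ex:Gr24}
Normalize $\Delta_{12}=1$ on the open positroid stratum of $Gr_{2,4}$. The
stratum becomes
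\[
X=\{(\Delta_{14},\Delta_{23},\Delta_{13},\Delta_{24})\in(\C^*)^2\times\C^2
\ \mid\ \Delta_{13}\Delta_{24}\neq\Delta_{14}\Delta_{23}\}.
\]
Its Deodhar components are $\{\Delta_{13}\neq0\}\cong(\C^*)^4$ and
$\{\Delta_{13}=0\}\cong(\C^*)^2\times\C$. Consider the holomorphic function
$y=-\Delta_{14}\Delta_{23}/\Delta_{34}$. Its critical locus is
$\{\Delta_{13}=\Delta_{24}=0\}$, where $y=1$. Our Morse--Bott function has its
minimum on a $4$-torus on which $|y|$ is small. It also has a critical
$2$-torus of index $2$ inside the critical locus of $y$. The skeleton of $X$
is thus a $4$-torus with a copy of $(S^1)^2\times\R^2$ attached.

Over $\R$, this stratum has $16$ cells of dimension $4$ and $4$ cells of
dimension $3$. In all, $Gr_{2,4}(\R)$ has $6,24,40,36,16$ cells of dimensions
$0,1,2,3,4$. The alternating sum is $2$, as it should be.
\end{example}

The results have several consequences. First, each open Richardson variety
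has a Lagrangian skeleton whose pieces are indexed by Deodhar components, and
its wrapped Fukaya category is generated by one Lagrangian disk for each
component (Corollary~\ref{cor:skeleton}). Second, each real open Richardson
variety has a handle decomposition with one handle for each signed Deodhar
component. Third, the Kazhdan--Lusztig $R$-polynomials, which were Deodhar's
motivation, are equivalent to the face numbers of our CW complex
(Corollary~\ref{cor:faces}).

The closest earlier work on the real side is by Alves and Saldanha \cite{AS}.
They consider the intersection of a Bruhat cell of $SL_n(\R)$ with the
opposite big cell. They cut it into contractible pieces similar to Deodhar's,
observe that the frontier condition fails, and construct a dual CW complex of
the same homotopy type. Our Morse functions treat all pairs of cells in all
types. Our CW complex is a decomposition of the closed variety itself,
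compatible with all the strata at once.

On the complex side, skeleta made of a torus with disks attached were studied
in complex dimension two in \cite{STW}; see also \cite{HK}. Gammage and Le
\cite{GL} constructed higher-dimensional versions, which are mirror to cluster
varieties truncated in codimension two. In \cite[Section 1.3]{GL} they single
out the more complicated skeleta belonging to positroid and Richardson
varieties as a subject for future work. Our basic step is a version, with
parameters, of the local model $xz=1+y$ used in those papers. Our control at
infinity follows an idea of Seidel \cite[Section 4]{Seidel}.

We should say what is not proved here. Our cells are stable manifolds of a
smooth flow. They are not claimed to be semialgebraic, and they need not
coincide with the sets parameterized by networks. We give no formula for the
attaching maps, and we do not claim that the CW complex is regular.

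The paper is organized as follows. Section~\ref{sec:background} recalls the
Deodhar decomposition, and Section~\ref{sec:main} states the results.
Section~\ref{sec:log} collects facts about functions of logarithmic growth.
In Section~\ref{sec:step} we carry a Morse--Bott function through one step of
Deodhar's recursion, which proves the first theorem. In
Section~\ref{sec:cells} we assemble the Morse functions on the real strata
into a single Morse--Smale flow, which proves the second.

\section{Background on the Deodhar decomposition}\label{sec:background}

Varieties are complex and defined over $\R$, unless they serve only as
auxiliary compactifications. We write $X(\R)$ for the real points of $X$. A
function on $X$ is \emph{invariant} if it is invariant under complex
conjugation.

\subsection{Deodhar components}
Let $G$ be a simply connected semisimple group, split over $\R$, with opposite
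Borel subgroups $B^\pm$, Weyl group $W$, and flag variety $\B=G/B^+$. Put
\[
\Omega_w=B^+wB^+/B^+,\qquad \Omega^v=B^-vB^+/B^+,\qquad
\RR_{v,w}=\Omega_w\cap\Omega^v.
\]
The $\RR_{v,w}$ are the \emph{open Richardson varieties}. For a simple
reflection $s$, let $P_s\supset B^+$ be the corresponding minimal parabolic
subgroup.

Let $\bw=s_{i_1}\cdots s_{i_m}$ be any word in the simple reflections. A
\emph{gallery} of type $\bw$ is a sequence $F_0=B^+/B^+,F_1,\dots,F_m$ in $\B$
such that $F_{j-1}$ and $F_j$ are distinct and have the same image in
$G/P_{s_{i_j}}$. The galleries form an affine space $\C^m$. For $v\in W$ let
\[
X_{v,\bw}=\{\text{galleries of type $\bw$ with }F_m\in\Omega^v\}.
\]
If $\bw$ is a reduced expression for $w$, then $F_m$ identifies $X_{v,\bw}$
with $\RR_{v,w}$. If $v$ is the longest element of $W$, then $X_{v,\bw}$ is
the \emph{braid variety} of $\bw$; see \cite{CGGLSS}.

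A \emph{distinguished subexpression} $\bv$ for $v$ in $\bw$ is a sequence
$1=v_{(0)},\dots,v_{(m)}=v$ with
$v_{(j)}\in\{v_{(j-1)},v_{(j-1)}s_{i_j}\}$ and
$v_{(j)}\leq v_{(j-1)}s_{i_j}$ for all $j$. Set
\[
a(\bv)=\#\{j\mid v_{(j)}=v_{(j-1)}\},\qquad
b(\bv)=\#\{j\mid v_{(j)}<v_{(j-1)}\}.
\]
Then $a(\bv)+2b(\bv)=m-\ell(v)$. The \emph{Deodhar component} $\RR_\bv$
consists of the galleries with $F_j\in\Omega^{v_{(j)}}$ for all $j$. We will
use Deodhar's recursion \cite{Deodhar} in the following form.

\begin{lemma}\label{lem:recursion}
Write $\bw=\bw's$.
\begin{enumerate}
\item If $vs<v$, then forgetting $F_m$ is an isomorphism
$X_{v,\bw}\to X_{vs,\bw'}$.
\item If $vs>v$, put $U=X_{v,\bw'}$, $V=X_{vs,\bw'}$ and $Y=U\cup V$. Then $Y$
is smooth and affine. There are regular functions $f,g$ on $Y$, defined over
$\R$ and with no common zero, such that $V=\{f=0\}$, $df\neq0$ along $V$, and
\[
X_{v,\bw}\cong\{(u,z)\in Y\times\C\mid zf(u)\neq g(u)\}.
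\]
The projection to $Y$ is the map which forgets $F_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit $\mathcal O=B^-vP_s/P_s$ is an affine space. Its preimage in $\B$ is
$\Omega^v\cup\Omega^{vs}\cong\mathcal O\times\PP^1$, and we may assume that
the smaller of the two cells is $\mathcal O\times\{[0:1]\}$. If $vs<v$, the
smaller cell is $\Omega^v$, and (1) follows.

Suppose $vs>v$. Then $Y$ is the preimage of $\mathcal O$ under a morphism
$\C^{m-1}\to G/P_s$, so it is affine. The map $F_{m-1}:\C^{m-1}\to\B$ is
$B^+$-equivariant, hence transverse to all $B^-$-orbits. So $Y$ is smooth, and
$V$ is the transverse preimage of $[0:1]$ under $Y\to\PP^1$. The bundle
$\mathcal O_{\PP^1}(1)$ on $\mathcal O\times\PP^1$ is the restriction of a
line bundle on $\B$, whose pullback to $\C^{m-1}$ is trivial. Thus the map
$Y\to\PP^1$ is $[f:g]$ for regular functions $f,g$. Finally, $F_m$ is a point
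$[1:z]$ different from $[f:g]$.
\end{proof}

In case (2), put $p=zf-g$. Then $X_{v,\bw}$ is the disjoint union of the open
set $U\times\C^*$, with coordinates $(u,p)$, and the closed set $V\times\C$,
with coordinates $(u,z)$. By induction, a nonempty $X_{v,\bw}$ is smooth,
affine and irreducible of dimension $d=m-\ell(v)$, and
\begin{equation}\label{eq:deodhar}
X_{v,\bw}=\bigsqcup_\bv\RR_\bv,\qquad
\RR_\bv\cong(\C^*)^{a(\bv)}\times\C^{b(\bv)}.
\end{equation}
A \emph{signed Deodhar component} is a connected component of $\RR_\bv(\R)$.
There are $2^{a(\bv)}$ of them for each $\bv$, and each is an open cell of
dimension $a(\bv)+b(\bv)$.

\subsection{The Grassmannian}
Each positroid stratum of $Gr_{k,n}$ is the isomorphic image of an open
Richardson variety $\RR_{v,w}$ for $SL_n$, with $w$ Grassmannian \cite{KLS}.
The distinguished subexpressions for all such pairs are encoded by the
Go-diagrams inside a $k\times(n-k)$ rectangle \cite{KW}. The number of pluses
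is $a(\bv)$, and the number of black stones is $b(\bv)$. By the network
parameterization of \cite{TW}, the signed Deodhar components correspond to the
ways of choosing a sign for the edge weight at each plus.

In both $\B$ and $Gr_{k,n}$, the totally non-negative part meets each stratum
in a single signed Deodhar component. It is the one with $b(\bv)=0$ and all
parameters positive; see \cite[Theorem 11.3]{MR} and \cite{TW}.

\section{The main results}\label{sec:main}

We abbreviate \emph{strictly plurisubharmonic} to \emph{spsh}. A smooth
function is \emph{exhausting} if it is proper and bounded below. It is
\emph{Morse--Bott} if its critical set is a union of submanifolds along which
the Hessian is nondegenerate in the normal directions.

\subsection{Handles}

\begin{theorem}\label{th:stein}
Let $X=X_{v,\bw}$ be nonempty. There is an invariant exhausting spsh
Morse--Bott function $\psi:X\to\R$ with the following properties.
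\begin{enumerate}
\item $\Crit\psi=\bigsqcup_\bv T_\bv$. In the coordinates
\eqref{eq:deodhar}, $T_\bv\subset\RR_\bv$ is a product of $a(\bv)$ circles
centered at $0$ with the origin of $\C^{b(\bv)}$.
\item The index of $T_\bv$ is $2b(\bv)$, and its negative normal bundle is
trivial.
\item The restriction of $\psi$ to $X(\R)$ is a Morse function with exactly
one critical point in each signed Deodhar component. The critical points in
$\RR_\bv(\R)$ have index $b(\bv)$.
\end{enumerate}
\end{theorem}

The form $\lambda=-d^c\psi$ is a Liouville form on $X$, and its Liouville
vector field is the gradient of $\psi$ for the associated K\"ahler metric. Up
to Weinstein homotopy, this structure does not depend on the exhausting spsh
function \cite[Chapter 11]{CE}. The \emph{skeleton} is the set of points whose
forward orbit is bounded.

\begin{corollary}\label{cor:skeleton}
The skeleton of $(X,\lambda)$ is a disjoint union of Lagrangian submanifolds
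$L_\bv\cong(S^1)^{a(\bv)}\times\R^{2b(\bv)}$, one for each Deodhar component.
Moreover, $X$ has a Weinstein handle decomposition whose handles are counted,
by index, by
\[
\sum_\bv t^{2b(\bv)}(1+t)^{a(\bv)}.
\]
In particular, the wrapped Fukaya category of $X$ is generated by one
Lagrangian disk for each Deodhar component.
\end{corollary}

\begin{proof}
The skeleton is the union of the stable manifolds $L_\bv$ of the tori $T_\bv$.
Each $L_\bv$ is diffeomorphic to the negative normal bundle of $T_\bv$, so it
has dimension $a(\bv)+2b(\bv)=d$. The time $t$ flow multiplies $\lambda$ by
$e^t$, and it keeps tangent vectors to $L_\bv$ bounded as $t\to+\infty$. Hence
$\lambda$ vanishes on $L_\bv$, which is therefore Lagrangian.

Now perturb $\psi$ near each $T_\bv$ by a small multiple of a perfect Morse
function on the torus. The result is an spsh Morse function with the stated
numbers of critical points, and exactly one of index $d$ comes from each
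$\bv$. The cocores of the index $d$ handles generate the wrapped Fukaya
category \cite{CDGG,GPS}.
\end{proof}

\subsection{Cells}
Let $\X$ be either $Gr_{k,n}$ with its positroid stratification, or $\B$ with
its stratification by the $\RR_{v,w}$. In the second case fix a reduced
expression for each $w\in W$.

\begin{theorem}\label{th:cw}
The manifold $\X(\R)$ has a CW decomposition whose open cells are smooth
submanifolds, in bijection with the signed Deodhar components, such that:
\begin{enumerate}
\item each cell has the same dimension as the corresponding signed component,
meets it, and lies in the same stratum;
\item the closure of each cell is a union of cells;
\item each cell of the totally non-negative part of $\X$ is a cell.
\end{enumerate}
In particular, the real points of each closed stratum form a subcomplex, and
so does the totally non-negative part.
\end{theorem}

Deodhar \cite{Deodhar} showed that
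$R_{v,w}(q)=\sum_\bv(q-1)^{a(\bv)}q^{b(\bv)}$. Equivalently,
$R_{v,w}(q)=q^{d/2}\widetilde R_{v,w}(q^{1/2}-q^{-1/2})$, where
$\widetilde R_{v,w}(z)=\sum_\bv z^{a(\bv)}$. Since $a+b=(d+a)/2$, we obtain
the following.

\begin{corollary}\label{cor:faces}
The cells in the stratum indexed by $(v,w)$ are counted, by dimension, by
$t^{d/2}\widetilde R_{v,w}(2t^{1/2})$, where $d=\ell(w)-\ell(v)$.
\end{corollary}

\section{Functions of logarithmic growth}\label{sec:log}

A \emph{compactification} of a smooth variety $X$ will mean a smooth complete
variety $Z$, containing $X$ as a dense open set, such that
$\partial Z=Z\setminus X$ is a simple normal crossings divisor. Local
coordinates $t_1,\dots,t_d$ centered at $x\in\partial Z$ are \emph{adapted} if
$\partial Z=\{t_1\cdots t_j=0\}$ near $x$. We say that a tangent vector
\emph{increases} a function if the derivative in that direction is positive.

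\begin{definition}
A smooth function $\psi$ on $X$ is \emph{logarithmic near} $x\in\partial Z$
if, in adapted coordinates,
\[
\psi=-\sum_{i\leq j}\kappa_i\log|t_i|^2+(\text{a function smooth near }x),
\qquad\kappa_i>0.
\]
It is \emph{logarithmic on $Z$} if this holds at every $x\in\partial Z$, and
\emph{logarithmic} if it is logarithmic on some compactification.
\end{definition}

Logarithmic functions are exhausting. Let $\psi$ be logarithmic near $x$. We
will use three elementary facts.
\begin{itemize}
\item[(L1)] Let $\theta$ be the real vector field generating
$t_1\mapsto e^{-s}t_1$. Then $\theta\psi=2\kappa_1+O(|t_1|)$, so $\theta$
increases $\psi$ near $x$.
\item[(L2)] If $\xi$ is a holomorphic vector field near $x$ which is tangent
to the components of $\partial Z$, then $(\xi+\bar\xi)\psi$ is bounded near
$x$.
\item[(L3)] Let $Z_1$ be a compactification of another variety, and let
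$\pi:Z_1\to Z$ be a morphism with $\pi(x_1)=x$. If
$\pi^{-1}(\partial Z)=\partial Z_1$ near $x_1$, then $\psi\circ\pi$ is
logarithmic near $x_1$. Indeed, each of $\pi^*t_1,\dots,\pi^*t_j$ is a unit
times a monomial.
\end{itemize}
By (L3) and resolution of singularities, two logarithmic functions are
logarithmic on a common compactification. Likewise, the restriction of a
logarithmic function to a smooth closed subvariety is logarithmic. Combining
the first remark with (L1) and the compactness of $\partial Z$ gives the next
lemma.

\begin{lemma}\label{lem:outward}
If $\psi$ and $\varphi$ are logarithmic functions on $X$, then at every point
outside a compact set there is a tangent vector which increases both.
\end{lemma}

We glue functions with a regularized maximum $\rmax$. This is a smooth convex
function of two variables, equal to $\max$ when its arguments differ by at
least $1$, whose partial derivatives are non-negative with sum $1$. If
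$\psi_1,\psi_2$ are spsh, then so is $\rmax(\psi_1,\psi_2)$. At each point,
its differential is a convex combination of $d\psi_1$ and $d\psi_2$.

\begin{lemma}\label{lem:end}
Let $\psi,\varphi$ be invariant logarithmic spsh functions on $X$. There is an
invariant spsh function which agrees with $\psi$ near $\Crit\psi$, has no
other critical points, and equals $C\varphi+\mathrm{const}$ outside a compact
set, for some $C>0$.
\end{lemma}

\begin{proof}
Choose $R$ so that the conclusion of Lemma~\ref{lem:outward} holds on
$\{\varphi\geq R-1\}$. For large $C$, the function
$\rmax(\psi,C(\varphi-R))$ equals $\psi$ on $\{\varphi\leq R-1\}$ and equals
$C(\varphi-R)$ near $\{\varphi=R+1\}$. Use it on $\{\varphi\leq R+1\}$, and
use $C(\varphi-R)$ elsewhere.
\end{proof}

\section{One step of Deodhar's recursion}\label{sec:step}

Call a function \emph{good} if it is invariant, spsh, logarithmic and
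Morse--Bott. In this section $Y$ is a smooth irreducible affine variety, and
$f,g$ are regular functions on $Y$, defined over $\R$, with no common zero. We
assume that $df\neq0$ along $V=\{f=0\}$. Put $U=Y\setminus V$ and
\[
X=\{(u,z)\in Y\times\C\mid p:=zf(u)-g(u)\neq0\}
=(U\times\C^*)\sqcup(V\times\C).
\]
We identify $V$ with $V_0=V\times\{0\}\subset X$. For $r>0$ let
\[
h(p)=\log\bigl(|p|^2+r^4|p|^{-2}\bigr).
\]
This is a good function on $\C^*$, whose only critical points are its minima
on the circle $|p|=r$.

\begin{proposition}\label{prop:step}
Let $\psi_U$ and $\psi_V$ be good functions on $U$ and $V$. Then, for some
$r$, there is a good function $\psi$ on $X$ with
\[
\Crit\psi=\bigl(\Crit\psi_U\times\{|p|=r\}\bigr)\ \sqcup\
\bigl(\Crit\psi_V\times\{z=0\}\bigr).
\]
Near the first set, $\psi=\psi_U(u)+h(p)$. Along the second, the Hessian of
$\psi$ is the direct sum of the Hessian of $\psi_V$ and a nondegenerate form
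in the normal coordinates $(z,f/g)$. This form is homotopic to
$\operatorname{Re}(zf/g)$ through invariant nondegenerate forms.
\end{proposition}

If $V$ is empty, we take $\psi=\psi_U+h$. So assume that $V$ is nonempty. The
proof is organized around the regular function
\[
y=-g/p:X\to\C.
\]
Since $zf=p(1-y)$, the set $\{y\neq1\}$ lies in $U\times\C^*$. On
$\{y\neq0\}$ we have $g\neq0$, and
\begin{equation}\label{eq:tau}
y=\frac1{1-\tau},\qquad\text{where }\tau=zf',\quad f'=f/g.
\end{equation}
Thus the critical locus of $y$ in $\{y\neq0\}$ is $V_0$, on which $y=1$.

We will take $\psi$ to be $\psi_U+h$ where $|y|$ is small, and add a large
multiple of $\log|y|^2$ where it is not. The work lies in excluding unwanted
critical points, both at infinity and in the transition region.

\subsection{The function $y$ at infinity}

\begin{lemma}\label{lem:compact}
There is a compactification $Z$ of $X$, on which $y$ extends to a morphism
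$Z\to\PP^1$, and an invariant spsh function $\varphi$ which is logarithmic on
$Z$, such that each $x\in Z$ with $y(x)\neq0$ satisfies one of the following:
\begin{enumerate}
\item near $x$ there is a holomorphic vector field $\xi$, tangent to the
components of $\partial Z$, with $\xi y=y$;
\item $x\in\partial Z$, and there are adapted coordinates at $x$ in which $y$
does not depend on $t_1$;
\item $x\in V_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y'=\{g\neq0\}\subset Y$. It is affine and contains $V$. Resolve a
projective closure of $Y'$ by blowups at infinity. This gives a projective
compactification $\bar Y$, defined over $\R$, such that
$\partial\bar Y+\bar V$ has simple normal crossings and $\partial\bar Y$ is
the support of an effective ample divisor $H$.

Let $Z'$ be the blowup of $\bar Y\times\PP^1_\tau$ along $\bar V\times\{0\}$.
Write $E$ for the exceptional divisor, $\widetilde V$ for the strict transform
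of $\bar V\times\PP^1$, and $\Phi_c$ for the fiber $\tau=c$. By
\eqref{eq:tau}, $Z'$ is a compactification of $X'=X\cap\{y\neq0\}$. Its
boundary consists of $\widetilde V$, $\Phi_1$, $\Phi_\infty$ and the preimage
of $\partial\bar Y$. The fiber $y=0$ is $\Phi_\infty$.

We check the trichotomy on $Z'\setminus\Phi_\infty$. Away from $E$, the field
$(1-\tau)\partial_\tau$ of the product satisfies (1). Near $E$, choose local
coordinates $(e,t)$ on $\bar Y$ with $\bar V=\{e=0\}$ and with
$\partial\bar Y$ cut out by some of the $t_i$. One chart of the blowup has
coordinates $(\tau,e/\tau,t)$, with $\widetilde V=\{e/\tau=0\}$. In this chart
$(1-\tau)\partial_\tau$ again satisfies (1). The other chart has coordinates
$(\tilde z,e,t)$ with $\tau=\tilde ze$, and near $E$ its boundary is cut out
by the $t_i$ alone. If $\tilde z\neq0$ at $x$, then
$(1-\tau)\tilde z^{-1}\partial_e$ satisfies (1). The remaining points of $E$
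have $\tilde z=e=0$. They form the closure of $V_0$, and they satisfy (2) or
(3).

It remains to construct $\varphi$ and to fill in the fiber over $y=0$. The
divisor of $f'$ on $\bar Y$ is $\bar V+H_0$, with $H_0$ supported on
$\partial\bar Y$. Hence $-E\sim\widetilde V+H_0$ on $Z'$, where we omit
pullbacks from the notation. For large $k$ the divisor
\[
H'=k(H+\Phi_1+\Phi_\infty)+\widetilde V+H_0
\]
is therefore ample, and it is effective with support $\partial Z'$. Choose
real generators of the coordinate ring of $X$. After replacing $H'$ by a
multiple, we may assume that it is very ample and that these generators lie in
$H^0(Z',H')$. Let $(h_i)$ be a real basis of this space. For large $n$, the
functions $y^nh_i$ are regular on $X$, and they generate
$\mathcal O(H'+n\Phi_1)$ over $y\neq0$.

Let $f_1,\dots,f_l$ be the generators together with the $y^nh_i$. They define
a closed embedding of $X$ in $\C^l$, and $[1:f_1:\dots:f_l]$ is a morphism on
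$Z'\setminus\Phi_\infty$. Glue $X$ to $Z'\setminus\Phi_\infty$ along $X'$. The
result is a smooth variety, proper over $\{y\neq0\}$, which maps to
$\PP^l\times\PP^1$. By the theorems of Nagata and Hironaka, it is open in a
compactification $Z$ of $X$ to which this map extends. The added points lie
over $y=0$. Since $\partial Z$ is the preimage of the hyperplane at infinity
in $\PP^l$, the function $\varphi=\log(1+\sum|f_i|^2)$ has the required
properties.
\end{proof}

Fix $Z$ and $\varphi$ from now on.

\subsection{The region where $|y|$ is small}

\begin{lemma}\label{lem:inner}
Let $\rho_0=\psi_U(u)+h(p)$, a function on $U\times\C^*$. One can choose $r$,
radii $\frac14<r_0<r_1<\frac12$, and a compact set $K\subset X$ so that:
\begin{enumerate}
\item $\Crit\rho_0=\Crit\psi_U\times\{|p|=r\}$ lies in $\{|y|<\frac14\}$;
\item at each point with $r_0\leq|y|\leq r_1$, some tangent vector increases
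both $\rho_0$ and $|y|$;
\item at each point outside $K$ with $|y|\leq r_1$, some tangent vector
increases both $\rho_0$ and $\varphi$. If $|y|\geq r_0$, this vector can be
chosen in the kernel of $dy$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a compactification $\bar U$ of $U$ on which $\psi_U$ is logarithmic and
$g$ extends to a morphism to $\PP^1$. Near a point where $g=\infty$, we have
$g=(\text{unit})\prod t_i^{-m_i}$ in adapted coordinates, with all
$m_i\geq0$ and, say, $m_1>0$. The field $\theta$ of (L1) then increases both
$\psi_U$ and $|g|$. By compactness there is a constant $g_0$ such that, at
each point of $U$ with $|g|\geq g_0$, some vector increases both $\psi_U$ and
$|g|$. The set $\Crit\psi_U$ is compact by Lemma~\ref{lem:outward}. Choose
$r>4g_0$ so large that $|g|<r/4$ on it. Then (1) holds.

For (2), consider any point of $U\times\C^*$ with $|y|\geq\frac14$. If
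$|p|<r$, then decreasing $|p|$ while fixing $u$ increases both $h$ and $|y|$.
If $|p|\geq r$, then $|g|=|y||p|>g_0$. In that case we fix $p$ and move $u$ so
as to increase $\psi_U$ and $|g|$.

For (3), let $X_1=\{y\neq1\}$. This is an open subset of both $X$ and
$U\times\C^*$. Choose a compactification $Z_1$ of $X_1$ which maps to both $Z$
and $\bar U\times\PP^1$. Over the disk $|y|<1$, the boundary of $Z_1$ is the
preimage of $\partial Z$, and it is also the preimage of the boundary of
$\bar U\times\PP^1$. By (L3), both $\varphi$ and $\rho_0$ are logarithmic near
each point of $\partial Z_1$ over this disk.

By generic smoothness, the restriction of $y$ to each stratum of
$\partial Z_1$ is a submersion away from finitely many fibers. Choose $r_0$
and $r_1$ so that the annulus $r_0\leq|y|\leq r_1$ avoids these exceptional
values. At a point $x\in\partial Z_1$ over the annulus, we may take $y-y(x)$
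as one of the adapted coordinates which do not define the boundary. Then
$\theta y=0$. Now (3) follows from (L1) and the compactness of
$\partial Z_1\cap\{|y|\leq r_1\}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}
Choose $R$ so large that $\{\varphi<R-1\}$ contains $K$, $\Crit\rho_0$ and
$\Crit\psi_V$. We also require the conclusion of Lemma~\ref{lem:outward} to
hold for $\psi_V$ and $\varphi|_{V_0}$ on $V_0\cap\{\varphi\geq R-1\}$. Put
$\Sigma=\{\varphi\leq R+2\}$, a compact set.

Let $\pi$ be a smooth retraction of a neighborhood of $V_0$ onto $V_0$ which
commutes with conjugation. Then $(\pi,z,f')$ is a diffeomorphism from a
neighborhood of $V_0$ onto a neighborhood of $V\times\{0\}$ in $V\times\C^2$.
In these coordinates $y$ depends only on $(z,f')$. Let $q=|z|^2+|f|^2$, a
plurisubharmonic function whose zero set is $V_0$.

\smallskip
\emph{Step 1: gluing.} We construct an invariant spsh function $\rho$ in
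three stages.

For large $A$, the function $\psi_V\circ\pi+Aq$ is spsh along
$V_0\cap\Sigma$. Indeed, the Levi form of $q$ is semipositive with kernel
$TV_0$, and the Levi form of $\psi_V\circ\pi$ is positive on $TV_0$. So the
function is spsh on $\Sigma\cap\{q\leq\epsilon\}$ for some $\epsilon>0$. On
this set put
\[
\rho_1=\rmax(\psi_V\circ\pi+Aq,\ \varphi+A_1q-A_2).
\]
Choose $A_2$ so large that $\rho_1$ equals the first argument near
$V_0\cap\Sigma$. Then choose $A_1$ so large that $\rho_1$ equals the second
argument near $q=\epsilon$. Extend $\rho_1$ to $\Sigma$ by the second
argument.

Next fix $c_0$ with $r_1^2<c_0<\frac14$. On
$\Sigma\cap\{|y|\leq\frac12\}$ put
\[
\rho_2=\rmax\bigl(\rho_0,\ \rho_1+A_3(|y|^2-c_0)\bigr).
\]
For large $A_3$, this equals the first argument near $\{|y|\leq r_1\}$ and the
second near $\{|y|=\frac12\}$. Extend $\rho_2$ to $\Sigma$ by the second
argument. Since $|y|^2=1+O(q)$ near $V_0$, we have
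\begin{equation}\label{eq:jet}
\rho_2=\psi_V\circ\pi+\mathrm{const}+O(q)\qquad
\text{near }V_0\cap\Sigma.
\end{equation}

Finally, as in Lemma~\ref{lem:end}, take $C$ large and put
$\rho=\rmax(\rho_2,C(\varphi-R))$ on $\{\varphi\leq R+1\}$, and
$\rho=C(\varphi-R)$ elsewhere. Then $\rho$ is spsh, logarithmic on $Z$, and
equal to $\rho_2$ near $\{\varphi\leq R-1\}$. By \eqref{eq:jet} and the choice
of $R$, the critical set of $\rho|_{V_0}$ is exactly $\Crit\psi_V$.

Let $\chi(y)$ be a smooth convex function of $\log|y|$ which vanishes for
$|y|\leq r_0$, has positive derivative for $|y|>r_0$, and equals
$\log|y|^2+\mathrm{const}$ for $|y|\geq r_1$. Set
\[
\psi=\rho+N\chi(y),\qquad N>0.
\]
This function is invariant and spsh. It is logarithmic on $Z$, because $y$ is
a morphism on $Z$ whose poles lie in $\partial Z$. It remains to find its
critical points for large $N$.

\smallskip
\emph{Step 2: the region $|y|\leq r_1$.} Here $N$ can be arbitrary. Where
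$\varphi\leq R-1$, we have $\psi=\rho_0+N\chi(y)$. By parts (1) and (2) of
Lemma~\ref{lem:inner}, the critical points of $\psi$ in this set are exactly
those of $\rho_0$, and $\psi=\rho_0$ near them. Where $\varphi\geq R-1$, the
differential $d\rho$ is a convex combination of $d\rho_0$ and $C\,d\varphi$.
The vector in part (3) of the lemma increases $\rho$ and annihilates
$d\chi(y)$, so there are no critical points.

\smallskip
\emph{Step 3: the region $|y|\geq r_1$.} Here
$d\psi=d\rho+N\,d\log|y|^2$. The set $\{|y|\geq r_1\}\subset Z$ is compact. So
it suffices to find, for each of its points $x$, a neighborhood of $x$ which
contains no unwanted critical point for all large $N$. We follow the cases of
Lemma~\ref{lem:compact}.

In case (1), the field $\xi+\bar\xi$ has derivative $2$ on $\log|y|^2$. Its
derivative on $\rho$ is bounded near $x$, by (L2). So there is no critical
point near $x$ when $N$ is large. In case (2), the field $\theta$ increases
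$\rho$ and annihilates $y$, so there is no critical point near $x$ for any
$N$.

In case (3), use the coordinates $(\pi,z,f')$. Suppose first that
$x\notin\Crit\psi_V$. Then the derivative of $\rho$ in the directions of $V$
is nonzero near $x$, while $y$ is constant in these directions. So there is no
critical point near $x$.

Suppose now that $x\in\Crit\psi_V$. Then \eqref{eq:jet} holds for $\rho$ near
$x$, so the derivative of $\rho$ with respect to $(z,f')$ is $O(|(z,f')|)$. On
the other hand,
\[
\log|y|^2=-\log|1-zf'|^2=2\operatorname{Re}(zf')+O(|zf'|^2),
\]
and the derivative of this function has norm at least $|(z,f')|$ near $x$. For
large $N$, all critical points near $x$ therefore lie on $V_0$. By
\eqref{eq:jet}, they are exactly the critical points of $\psi_V$.

At such a point the Hessian of $\psi$ is the direct sum of the Hessian of
$\psi_V$ and the Hessian of $2N\operatorname{Re}(zf')+Q$. Here $Q$ is an
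invariant quadratic form in $(z,f')$ which does not depend on $N$. Since
$\Crit\psi_V$ is compact, for large $N$ the forms
$2N\operatorname{Re}(zf')+sQ$ are nondegenerate for all $0\leq s\leq1$. So
$\psi$ is Morse--Bott, with the stated Hessians. \qed

\subsection{Proof of Theorem~\ref{th:stein}}
We show by induction on $m$ that $\psi$ can be chosen to be good. If $m=0$,
then $X$ is a point. In case (1) of Lemma~\ref{lem:recursion} there is nothing
to do. In case (2), apply Proposition~\ref{prop:step} to the functions on $U$
and $V$ given by induction.

A Deodhar component of $X$ with $v_{(m-1)}=v$ is $\RR_{\bv'}\times\C^*$, where
$\RR_{\bv'}\subset U$. It contains the critical torus
$T_{\bv'}\times\{|p|=r\}$, which has the same index as $T_{\bv'}$. A component
with $v_{(m-1)}=vs$ is $\RR_{\bv'}\times\C$, where $\RR_{\bv'}\subset V$. It
contains the critical torus $T_{\bv'}\times\{0\}$. The form
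$\operatorname{Re}(zf')$ is negative on the real plane $f'=-\bar z$ and
positive on the plane $f'=\bar z$. So the index increases by $2$, and the
negative bundle acquires a trivial summand of rank $2$. This proves (1) and
(2).

Since $\psi$ is invariant, the critical points of $\psi|_{X(\R)}$ are the real
points of $\Crit\psi$. By (1), there is one in each signed component. On
$\R^*$ the function $h$ has nondegenerate minima at $\pm r$, and on $\R^2$ the
form $zf'$ is nondegenerate of index $1$. So (3) follows by the same
induction. \qed

\section{From Morse functions to cells}\label{sec:cells}

Let $\X$ be as in Theorem~\ref{th:cw}, and put $M=\X(\R)$. We will construct a
flow on $M$ which preserves the strata, pushes points away from the boundary
of each stratum, and descends the Morse function of
Theorem~\ref{th:stein} inside it. The cells will be its stable manifolds.

\subsection{The structure near a stratum}

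\begin{proposition}\label{prop:product}
Let $S$ be a stratum of $\X$.
\begin{enumerate}
\item There is a Zariski open set $O_S\supset S$, a vector space $Q_S$ with a
linear $\C^*$-action of positive weights, and an isomorphism
$O_S\cong S\times Q_S$, all defined over $\R$. Under this isomorphism $S$ is
$S\times\{0\}$, and each stratum meets $O_S$ in a set $S\times Q'$ with $Q'$
stable under $\C^*$.
\item The closure $\bar S$ is normal. There is a real section $\sigma_S$ of an
ample line bundle on $\X$ whose zero set in $\bar S$ is $\bar S\setminus S$.
\end{enumerate}
\end{proposition}

\begin{proof}
These are known facts, and we recall their sources. For $u\in W$, the open set
$uB^-B^+/B^+$ of $\B$ is isomorphic over $\R$ to $\Omega_u\times\Omega^u$. A
point lies in the same $B^-$-orbit as its first component, and in the same
$B^+$-orbit as its second \cite{KWY}; see also \cite{FS}. Apply this with
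$u=v$, and then with $u=w$ inside the factor $\Omega^v$. We obtain a
neighborhood $\RR_{v,w}\times\Omega_v\times\Omega^w$ of $\RR_{v,w}$. Let
$\C^*$ act on the last two factors by a regular dominant cocharacter and by
its inverse, respectively. This proves (1) for $\B$.

A positroid stratum lies in a standard affine chart of $Gr_{k,n}$. Snider
\cite{Snider} identified this chart with a Schubert cell of the affine flag
variety, in such a way that the positroid strata are its intersections with
the opposite cells. The product decomposition above also holds in the affine
flag variety \cite[Section 8]{GKL}. This gives (1) for $Gr_{k,n}$, where $Q_S$
is the affine Schubert cell indexed by $S$.

For normality see \cite{Brion} and \cite{KLS}. For $\RR_{v,w}$, let $\sigma_S$
be the product of the two extremal weight coordinates indexed by $v$ and $w$
in an equivariant projective embedding of $\B$. For a positroid stratum, let
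$\sigma_S$ be the product of the Pl\"ucker coordinates in its Grassmann
necklace.
\end{proof}

Note that $O_S$ meets only those strata whose closures contain $S$. Let
$\nu_S=\|\sigma_S\|^2$, for an invariant Fubini--Study metric. On $S$, the
function $-\log\nu_S$ is invariant, spsh and logarithmic. By
Theorem~\ref{th:stein} and Lemma~\ref{lem:end}, there is an exhausting Morse
function $\psi_S$ on $S(\R)$, with critical points as in
Theorem~\ref{th:stein}(3), such that
\begin{equation}\label{eq:end}
\psi_S=-C_S\log\nu_S+\mathrm{const}\quad\text{outside a compact set},
\qquad C_S>0.
\end{equation}
After a small change near the critical points, we may assume that its critical
values are distinct.

Let $\VV$ be the set of smooth vector fields $\xi$ on $M$ which are tangent to
all the real strata and have the following property: for every stratum $S$,
the function
\[
\gamma_S(\xi)=\xi\log\nu_S
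\]
extends continuously from $S(\R)$ to its closure $\overline{S(\R)}$. This set
is a $C^\infty(M)$-module. The flow of any $\xi\in\VV$ preserves each stratum,
by induction on dimension.

Let $E_S$ be the vector field on $O_S(\R)$ which generates the action of
$\R_{>0}$. We regard a smooth vector field $\zeta$ on $S(\R)$ as a field on
$O_S(\R)=S(\R)\times Q_S(\R)$. Both $E_S$ and $\zeta$ are tangent to all the
strata.

\begin{lemma}\label{lem:euler}
For every stratum $S'$, the functions $\gamma_{S'}(\zeta)$ and
$\gamma_{S'}(E_S)$ extend continuously to $\overline{S'(\R)}\cap O_S$. If
$S'\neq S$, then $\gamma_{S'}(E_S)>0$ on $\overline{S'(\R)}\cap S$.
\end{lemma}

\begin{proof}
We may assume that $S\subset\bar S'$. Then $\bar S'\cap O_S=S\times Q'$, where
$Q'$ is a normal affine cone. The divisor of $\sigma_{S'}$ on this variety is
supported on a union of strata. So it is the pullback of a $\C^*$-stable
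Cartier divisor on $Q'$. On a cone, such a divisor has a homogeneous equation
$F$. Its degree $\delta$ is positive if $S'\neq S$, because $\sigma_{S'}$ then
vanishes on $S$.

By normality, $\sigma_{S'}/F$ is a nowhere vanishing regular section. Hence
$\log\nu_{S'}=\log|F|^2+\beta$ on $S'\cap O_S$, where $\beta$ is, near each
point of $S\times Q'$, the restriction of a smooth function on $O_S$. We get
$\gamma_{S'}(\zeta)=\zeta\beta$ and
$\gamma_{S'}(E_S)=2\delta+E_S\beta$. Finally, $E_S$ vanishes along $S$.
\end{proof}

\subsection{A Morse--Smale flow preserving the strata}

\begin{proposition}\label{prop:flow}
There is a vector field $\xi\in\VV$ with the following properties.
\begin{enumerate}
\item On each $S(\R)$, the zeros of $\xi$ are the critical points of $\psi_S$,
and $\xi\psi_S<0$ elsewhere.
\item Near each zero in $S(\R)$ we have $\xi=-\nabla\psi_S+AE_S$, for some
metric on $S(\R)$ and some $A>0$.
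\item Every stable manifold of $\xi$ is transverse to every unstable manifold.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with a remark. If (2) holds at a zero $c'\in S(\R)$, then $c'$ is
hyperbolic. Its local stable manifold lies in $S(\R)$. Its local unstable
manifold is the product of a submanifold of $S(\R)$ with a neighborhood of $0$
in $Q_S(\R)$, so it is transverse to every stratum. As the flow preserves the
strata, the whole unstable manifold $W^u(c')$ is transverse to every stratum.
Therefore (3) follows from the following condition, for all strata $S$:
\begin{itemize}
\item[($3'$)] for each zero $c\in S(\R)$ and each zero $c'$, the manifolds
$W^s(c)$ and $W^u(c')\cap S(\R)$ are transverse inside $S(\R)$.
\end{itemize}

List the strata as $S_1,S_2,\dots$ in order of weakly increasing dimension,
and let $M_j=\bigcup_{i\leq j}S_i(\R)$, a closed set. We construct fields
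$\xi_j\in\VV$ which satisfy (1), (2) and ($3'$) for the strata
$S_1,\dots,S_j$, and also
\begin{equation}\label{eq:repel}
\gamma_{S'}(\xi_j)>0\quad\text{on }
M_j\cap\bigl(\overline{S'(\R)}\setminus S'(\R)\bigr),
\quad\text{for every stratum }S'.
\end{equation}
Start with $\xi_0=0$. Suppose that $\xi_j$ is given, and let $S=S_{j+1}$.

For each $S'$ with $S\subset\bar S'$, including $S'=S$, consider the set of
points of $\overline{S(\R)}\cap\overline{S'(\R)}$ at which
$\gamma_{S'}(\xi_j)\leq0$. It is compact, and by \eqref{eq:repel} it misses
$M_j$. So it is a compact subset of $S(\R)$. Taking $S'=S$ and using
\eqref{eq:end}, we see that $\xi_j\psi_S<0$ outside a compact subset of
$S(\R)$. A partition of unity now gives a vector field $\zeta$ on $S(\R)$
which equals $\xi_j$ outside a compact set, equals $-\nabla\psi_S$ near the
critical points, and satisfies $\zeta\psi_S<0$ away from them.

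Next we arrange ($3'$), by Smale's argument. For a zero $c'$ in $M_{j+1}$, let
$W_{c'}$ be the set of points of $S(\R)$ whose backward $\zeta$-orbit
converges to $c'$. This is an immersed submanifold. For $c'\in M_j$, that
follows from the opening remark, because $\zeta=\xi_j$ near $c'$. Treat the
critical points $c$ of $\psi_S$ in order of decreasing value. On a level set
just above $c$, the stable manifold of $c$ cuts out a sphere. By Sard's
theorem, a small isotopy of the level set makes this sphere transverse to the
traces of all the $W_{c'}$. By \cite[Lemma 4.7]{Milnor}, the isotopy can be
realized by changing $\zeta$ in a thin compact slab of levels above $c$,
keeping $\zeta\psi_S<0$. The later changes take place below $c$, so they do
not destroy this transversality.

Choose a compact set $K\subset S(\R)$ containing the critical points, the
exceptional compact sets found above, and the set where $\zeta\neq\xi_j$. Let
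$\eta:M\to[0,1]$ be a smooth function with compact support in $O_S(\R)$ which
equals $1$ near $K$. Put
\[
\xi_{j+1}=(1-\eta)\xi_j+\eta(\zeta+AE_S).
\]
By Lemma~\ref{lem:euler}, $\xi_{j+1}\in\VV$. It equals $\xi_j$ near $M_j$, and
it equals $\zeta$ on $S(\R)$. So (1), (2) and ($3'$) hold for
$S_1,\dots,S_{j+1}$.

It remains to check \eqref{eq:repel} at the points of
$S(\R)\cap\overline{S'(\R)}$, for $S'\neq S$. Where $\eta<1$ we are outside
$K$, so $\gamma_{S'}(\xi_j)>0$. On the compact support of $\eta$,
Lemma~\ref{lem:euler} shows that
$\gamma_{S'}(\zeta)+A\gamma_{S'}(E_S)>0$ at these points once $A$ is large.
This completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:cw}}
We use the following theorem of Abbondandolo and Majer. Its history is
explained in the introduction of their paper.

\begin{theorem}[{\cite[Theorem 1]{AM}}]\label{th:AM}
Suppose that a smooth flow on a closed manifold has only hyperbolic stationary
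points, that every chain recurrent point is stationary, and that all stable
and unstable manifolds meet transversally. Then the unstable manifolds are the
open cells of a CW decomposition, and the closure of each of them is a union
of unstable manifolds.
\end{theorem}

Let $\xi$ be as in Proposition~\ref{prop:flow}. We must check the hypothesis
on chain recurrence. The chain recurrent set is a union of compact invariant
sets on each of which the flow is chain transitive \cite{Conley}. Let $\Gamma$
be one of them, and let $j$ be minimal with $\Gamma\subset M_j$. Define $L$ on
$M_j$ by $L=e^{-\psi_{S_j}}$ on $S_j(\R)$ and $L=0$ on $M_{j-1}$. This
function is continuous. It increases strictly along every orbit outside the
compact invariant set $\Lambda=M_{j-1}\cup\Crit\psi_{S_j}$, and it takes
finitely many values on $\Lambda$. It follows that $\Gamma\subset\Lambda$ and
that $L$ is constant on $\Gamma$; see \cite[Proposition 6.4]{Benaim}. By the
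minimality of $j$, the set $\Gamma$ consists of zeros of $\xi$.

Theorem~\ref{th:AM} therefore applies to $-\xi$. So the stable manifolds of
$\xi$ are the cells of a CW decomposition of $M$ which satisfies (2).

The zeros of $\xi$ are in bijection with the signed Deodhar components, each
zero lying in its component. The stable manifold of a zero $c\in\RR_\bv(\R)$
lies in the stratum $S(\R)$ containing $c$. Its dimension is the coindex of
$\psi_S$ at $c$, which is $d-b(\bv)=a(\bv)+b(\bv)$. This proves (1).

Finally, let $e$ be the totally non-negative cell in $S(\R)$. It is closed in
$S(\R)$, being the intersection of $S(\R)$ with a closed set. It is open in
$S(\R)$, being a signed component with $b(\bv)=0$. So $e$ is a connected
component of $S(\R)$, and it contains exactly one zero of $\xi$. Since
$\psi_S$ is exhausting, every forward orbit in $e$ converges to that zero.
Hence $e$ is a stable manifold, which proves (3). \qed

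\end{document}
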